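\documentclass{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Maximum entropy solution of a Leech problem: a direct proof]
{The maximum entropy solution of a suboptimal rational Leech problem:
A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frazho, ter Horst and Kaashoek used commutant lifting to obtain a state space
formula for the maximum entropy solution of the Leech problem $GX=K$,
$\|X\|_\infty\le 1$, with stable rational data and $T_GT_G^*-T_KT_K^*$ strictly
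positive. A short, self-contained proof of their theorem is given. The solution
is written down as a quotient $UV^{-1}$. A single completion of squares shows
that $V$ is invertible on the closed unit disc and that $UV^{-1}$ is strictly
contractive, and it yields the entropy. Maximality and uniqueness follow from an
orthogonality relation and the inequality $\ln t\le t-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $H^\infty$ functions $G$ and $K$ on the open unit disc $\BD$, with values in
the $m\times p$ and the $m\times q$ matrices. The \emph{Leech problem} asks for a
$p\times q$ matrix function $X$ with entries in $H^\infty$ such that
\begin{equation}\label{leech}
G(z)X(z)=K(z)\quad(z\in\BD)\quad\mbox{and}\quad \|X\|_\infty\le 1 .
\end{equation}
By Leech's theorem \cite{Leech}, such a \emph{solution} exists exactly when
\[
M=T_GT_G^*-T_KT_K^*
\]
is nonnegative, where $T_G$ and $T_K$ are the Toeplitz operators of $G$ and $K$.
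For rational data, rational solutions were constructed in
\cite{Trent,tH,FtHK0}. The \emph{entropy} of a solution is the number
\[
\sE(X)=\frac1{2\pi}\int_0^{2\pi}
\ln\det\big[I_q-X(e^{i\omega})^*X(e^{i\omega})\big]\,d\omega\in[-\infty,0].
\]
Frazho, ter Horst and Kaashoek \cite{FtHK1} showed that for rational data and
strictly positive $M$ the solution of largest entropy is rational, and they
computed it in state space form. The purpose of this note is to give an
elementary proof of their result.

To state it, let $G$ and $K$ be \emph{stable rational}, that is, rational and
without poles in $|z|\le1$. Choose a realization
\begin{equation}\label{real}
\begin{bmatrix}G(z)&K(z)\end{bmatrix}
=\begin{bmatrix}D_1&D_2\end{bmatrix}
+zC(I_n-zA)^{-1}\begin{bmatrix}B_1&B_2\end{bmatrix}
\end{equation}
which is \emph{observable and stable}. This means that the $n\times n$ matrix $A$
is stable (its eigenvalues lie in $\BD$) and that the operator
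\[
W:\BC^n\to\ell^2_+(\BC^m),\qquad Wx=(CA^jx)_{j\ge0},
\]
is one-to-one. The least possible $n$ in a representation of the form
\eqref{real} is the \emph{McMillan degree}, and a realization of that order is
automatically observable and stable; see, e.g., \cite{BGKR}. For $j=1,2$ let
$P_j$ solve the Stein equation $P_j-AP_jA^*=B_jB_j^*$, and put $P=P_1-P_2$ and
\[
R_0=D_1D_1^*-D_2D_2^*+CPC^*,\qquad \Gamma=B_1D_1^*-B_2D_2^*+APC^*.
\]
We write $R$ for the function $GG^*-KK^*$ on the unit circle $\BT$. The relevant
algebraic Riccati equation is
\begin{equation}\label{are}
Q=A^*QA+(C-\Gamma^*QA)^*(R_0-\Gamma^*Q\Gamma)^{-1}(C-\Gamma^*QA),
\end{equation}
and with a matrix $Q$ we associate
\begin{equation}\label{A0}
\Delta=R_0-\Gamma^*Q\Gamma,\qquad C_0=\Delta^{-1}(C-\Gamma^*QA),\qquad
A_0=A-\Gamma C_0 .
\end{equation}

The next two statements are Theorems 1.1 and 1.2 of \cite{FtHK1}. The second is
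the main result. The first supplies the matrices that occur in it, and we prove
both.

\begin{thm}\label{thmpos}
Let \eqref{real} be an observable stable realization. For $M$ to be strictly
positive it is necessary and sufficient that
\begin{itemize}
\item[\textup{(i)}] equation \eqref{are} has a strictly positive solution $Q$ for
which $\Delta$ is strictly positive and $A_0$ is stable, and
\item[\textup{(ii)}] $Q^{-1}-P$ is strictly positive.
\end{itemize}
When this is so, $T_R$ is strictly positive, $Q=W^*T_R^{-1}W$, and
\begin{equation}\label{Minv}
M^{-1}=T_R^{-1}+T_R^{-1}W\Omega W^*T_R^{-1},\qquad
\Omega=P(Q^{-1}-P)^{-1}Q^{-1}=P(I-QP)^{-1}.
\end{equation}
\end{thm}

\begin{thm}\label{mainthm}
Let \eqref{real} be an observable stable realization, and let $M$ be strictly
positive (equivalently, let \textup{(i)} and \textup{(ii)} hold). Define
\begin{align*}
C_j&=D_j^*C_0+B_j^*QA_0\quad(j=1,2),\\
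D_0&=\Delta^{-1}(D_2-\Gamma^*QB_2)+C_0\Omega C_2^*,\\
B_0&=B_2-\Gamma\Delta^{-1}(D_2-\Gamma^*QB_2)+A_0\Omega C_2^*,\\
D_U&=D_1^*D_0+B_1^*QB_0,\qquad D_V=I_q+D_2^*D_0+B_2^*QB_0 .
\end{align*}
Then $D_V$ is strictly positive and $A^\times=A_0-B_0D_V^{-1}C_2$ is stable.
Problem \eqref{leech} has exactly one solution of maximal entropy, namely the
stable rational function
\begin{equation}\label{realX}
X(z)=D_UD_V^{-1}+z\big(C_1-D_UD_V^{-1}C_2\big)(I-zA^\times)^{-1}B_0D_V^{-1}.
\end{equation}
It satisfies $\sE(X)=-\ln\det D_V$ and $\|X\|_\infty<1$, and its McMillan degree
does not exceed that of $\begin{bmatrix}G&K\end{bmatrix}$.
\end{thm}

The proof in \cite{FtHK1} recasts \eqref{leech} as a commutant lifting problem.
It takes from \cite[Theorems IV.6.6 and IV.7.5]{FFGK} the quotient formula
$X=UV^{-1}$ for the central lifting, the invertibility of $V$, the spectral
factorization of $I-X^*X$ and the maximum entropy principle. It then builds an
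infinite dimensional realization of $X$ and reduces it to \eqref{realX}, quoting
the theory of the Riccati equation. The sequel \cite{FtHK2} also rests on
commutant lifting. Later the same authors \cite{FtHK3} treated a more general
interpolation problem without commutant lifting. There the central solution and
its maximality come out of a description of all solutions by co-isometric
realizations.

Here we start from the functions $U$ and $V$ of \cite[(3.7), (3.8)]{FtHK1} and
verify directly that their quotient has the required properties. Everything said
about invertibility, stability, the norm and the value of the entropy follows from
the three-line computation \eqref{key} below. No lifting theorem, existence
theorem for solutions, parametrization of solutions or result on Riccati
equations is used. Apart from the fact on minimal realizations recalled above, we
need only linear algebra, Parseval's formula and the mean value property.

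The ingredients have classical antecedents. Formula \eqref{key} is an identity of
Christoffel--Darboux type, as is familiar for resolvent matrices in interpolation
theory (cf.\ \cite{Dym}), and the inequality it implies is one corner of the
$J$-contractivity in \cite[Proposition 1.3]{FtHK3}. The comparison of entropies is
in the spirit of Dym and Gohberg \cite{DG} and of the band method \cite{GKW}. The
two lemmas in Section \ref{secpos} are known
(cf.\ \cite[Remark 1.3, Lemmas 4.1, 4.2, 5.1]{FtHK1}) and are proved here in full;
the telescoping argument in the second is the usual one of linear quadratic control
\cite{Willems}. The Schur complement computation leading to \eqref{Xi} follows
\cite[Section 5]{FtHK1}. Our contribution is the observation that these few steps
suffice.

There are three further sections. Section \ref{secquot} treats the quotient
$UV^{-1}$ and does not involve realizations. Theorems \ref{thmpos} and
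\ref{mainthm} are proved in Sections \ref{secpos} and \ref{secmain}.

\medskip
\noindent\textbf{Some terminology and notation.}
An operator is \emph{strictly positive} if it is $\ge\varepsilon I$ for some
$\varepsilon>0$. The forward shift on $\ell^2_+(\BC^r)$ is $S_r$, and $S=S_m$. The
map $E_r$ places $\BC^r$ in the first entry of $\ell^2_+(\BC^r)$. Thus, for an
$H^\infty$ function $F$ with $r$ columns, $T_FE_r$ is the column of Taylor
coefficients $F_0,F_1,\dots$ of $F$. We abbreviate
\[
g=T_GE_p,\qquad k=T_KE_q,\qquad
\int_\BT F=\frac1{2\pi}\int_0^{2\pi}F(e^{i\omega})\,d\omega .
\]
Since $E_rE_r^*=I-S_rS_r^*$ and analytic Toeplitz operators intertwine the shifts,
\begin{equation}\label{disp}
M-SMS^*=gg^*-kk^* .
\end{equation}

\section{The maximum entropy solution as a quotient}\label{secquot}

In this section $G$ and $K$ are $H^\infty$ functions for which $M$ is strictly
positive, and
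\[
\Xi=M^{-1}k:\BC^q\to\ell^2_+(\BC^m).
\]
The decay hypothesis in the next proposition will be checked for rational data in
Section \ref{secmain}.

\begin{prop}\label{propquot}
Suppose that $\|S^{*j}\Xi\|$ tends to zero exponentially, so that the functions
\[
h(z)=\sum_{j=0}^\infty z^jS^{*j}\Xi,\qquad U(z)=g^*h(z),\qquad V(z)=I_q+k^*h(z)
\]
are analytic in a neighborhood of the closed unit disc. Then $V(0)\ge I_q$, and
$V(z)$ is invertible for $|z|\le1$. The function $X=UV^{-1}$ is a solution of
\eqref{leech} with
\[
\|X\|_\infty<1\quad\mbox{and}\quad \sE(X)=-\ln\det V(0),
\]
and $\sE(Y)<\sE(X)$ for every other solution $Y$.
\end{prop}

\begin{proof}[\bf Proof]
\emph{The interpolation condition.}
The $j$-th Taylor coefficient of $U$ is $E_p^*T_G^*S^{*j}\Xi=E_p^*S_p^{*j}T_G^*\Xi$,
and similarly for $V-I_q$. In other words,
\begin{equation}\label{coef}
T_UE_q=T_G^*\Xi,\qquad T_VE_q=E_q+T_K^*\Xi .
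\end{equation}
Hence the column of Taylor coefficients of $GU-KV$ is $M\Xi-k=0$, and $GU=KV$.

\smallskip\noindent\emph{Completing the square.}
Note that $V(0)=I_q+\Xi^*M\Xi\ge I_q$. Fix $z$ with $|z|\le1$ and omit the
argument $z$. By \eqref{disp}, together with $k=M\Xi$ and $h-\Xi=zS^*h$,
\begin{equation}\label{key}
\begin{aligned}
V^*V-U^*U&=I_q+\Xi^*Mh+h^*M\Xi-h^*(M-SMS^*)h\\
&=I_q+\Xi^*M\Xi-(h-\Xi)^*M(h-\Xi)+h^*SMS^*h\\
&=V(0)+(1-|z|^2)\,h^*SMS^*h .
\end{aligned}
\end{equation}
Thus $V^*V\ge I_q+U^*U$ on the closed disc. So $V$ is invertible there, and
$X=UV^{-1}$ satisfies $GX=K$ and $\|X(z)\|<1$ for $|z|\le1$. By compactness,
$\|X\|_\infty<1$. On the circle \eqref{key} reads
\begin{equation}\label{fact}
V^*(I_q-X^*X)V=V(0).
\end{equation}
As $\ln|\det V|$ is harmonic near the closed disc, it follows that
\[
\sE(X)=\ln\det V(0)-2\int_\BT\ln|\det V|=-\ln\det V(0).
\]

\noindent\emph{Maximality.}
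Let $Y$ be any solution, and set $Z=YV-U=(Y-X)V$. Then $GZ=0$, so Parseval's
formula and \eqref{coef} give
\begin{equation}\label{orth}
\int_\BT U^*Z=\Xi^*T_GT_ZE_q=0 .
\end{equation}
Put $N=V(0)^{-1/2}$ and $H=NV^*(I_q-Y^*Y)VN$, a nonnegative matrix almost
everywhere on $\BT$. From \eqref{fact} and $YV=U+Z$ we get
\[
\det H=\frac{\det(I_q-Y^*Y)}{\det(I_q-X^*X)},\qquad
H-I_q=-N(U^*Z+Z^*U+Z^*Z)N .
\]
Applying $\ln t\le t-1$ to the eigenvalues of $H$, and then using \eqref{orth},
\[
\sE(Y)-\sE(X)=\int_\BT\ln\det H\le\int_\BT\tr(H-I_q)=-\int_\BT\tr(NZ^*ZN).
\]
The right hand side is negative unless $Z=0$, that is, unless $Y=X$.
\end{proof}

\section{Proof of Theorem \ref{thmpos}}\label{secpos}

From now on the data are given by the observable stable realization \eqref{real}.
Splitting off the first entry of a sequence, we identify $\ell^2_+(\BC^m)$ with
$\BC^m\oplus\ell^2_+(\BC^m)$. Then $S^*=\begin{bmatrix}0&I\end{bmatrix}$ and
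\begin{equation}\label{cols}
W=\col{C}{WA},\qquad g=\col{D_1}{WB_1},\qquad k=\col{D_2}{WB_2}.
\end{equation}
Set $T=M+WPW^*$. We begin with two lemmas on this operator.

\begin{lem}\label{lemT}
We have $T=T_R$ and
\begin{equation}\label{Tblock}
T=\begin{bmatrix}R_0&\Gamma^*W^*\\ W\Gamma&T\end{bmatrix}.
\end{equation}
If $M$ is strictly positive, then so is $T$.
\end{lem}

\begin{proof}[\bf Proof]
By \eqref{disp}, $T=SMS^*+gg^*-kk^*+WPW^*$. Substituting \eqref{cols} and using
$B_1B_1^*-B_2B_2^*+APA^*=P$ gives \eqref{Tblock}. In particular $S^*TS=T$, and so
\[
S^{*j}MS^j=T-WA^jPA^{*j}W^*\to T\quad\mbox{in norm as } j\to\infty .
\]
Hence $M\ge\varepsilon I$ implies $T\ge\varepsilon I$. For $a\ge b\ge0$ the
$(a,b)$ entry of $S^{*j}MS^j$ is
$\sum_{\nu=0}^{b+j}(G_{a-b+\nu}G_\nu^*-K_{a-b+\nu}K_\nu^*)$, which tends to the
$(a-b)$-th Fourier coefficient of $R$. Therefore $T=T_R$.
\end{proof}

\begin{lem}\label{lemQ}
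The operator $T$ is strictly positive if and only if condition \textup{(i)} holds.
In that case the operator $W_0=T^{-1}W$ satisfies
\begin{equation}\label{W0}
W^*W_0=Q,\qquad W_0=\col{C_0}{W_0A_0},
\end{equation}
and for all matrices $D$ and $B$ of compatible sizes
\begin{equation}\label{solve}
T^{-1}\col{D}{WB}=\col{F}{W_0(B-\Gamma F)},\quad\mbox{where }
F=\Delta^{-1}(D-\Gamma^*QB).
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
Let $T$ be strictly positive, and define $Q=W^*T^{-1}W$. This matrix is strictly
positive because $W$ is one-to-one, and $\Delta$ is strictly positive because it is
a Schur complement in \eqref{Tblock}. To check \eqref{solve}, multiply its right
hand side by \eqref{Tblock}. The choice $D=C$, $B=A$ then gives the formula for
$W_0$ in \eqref{W0}. Multiplying that formula by $W^*$ we obtain
$Q=C^*C_0+A^*QA_0$, which is \eqref{are}. Finally, $W_0A_0^j=S^{*j}W_0\to0$ and
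$W_0$ is one-to-one, so $A_0$ is stable. Thus (i) holds.

Conversely, let $Q$ be any matrix as in (i). It remains to show that $T$ is
strictly positive and $Q=W^*T^{-1}W$. Given $x_0\in\BC^n$ and
$f\in\ell^2_+(\BC^m)$, define
\[
x_{j+1}=Ax_j+\Gamma f_j,\qquad e_j=f_j+C_0x_j\qquad(j\ge0).
\]
Both sequences are square summable, as $A$ is stable. Since
$Q-A^*QA=C_0^*\Delta C_0$ and $C-\Gamma^*QA=\Delta C_0$,
\[
\ip{Qx_j}{x_j}-\ip{Qx_{j+1}}{x_{j+1}}+2\re\ip{Cx_j}{f_j}+\ip{R_0f_j}{f_j}
=\ip{\Delta e_j}{e_j}.
\]
By \eqref{Tblock}, $T$ has $R_0$ on its diagonal and $CA^{j-i-1}\Gamma$ in
position $(j,i)$ for $j>i$. So summing over $j$ yields
\begin{equation}\label{lq}
\ip{Qx_0}{x_0}+2\re\ip{Wx_0}{f}+\ip{Tf}{f}=\sum_{j\ge0}\ip{\Delta e_j}{e_j}.
\end{equation}
We can recover $f$ from $e$ by $x_{j+1}=A_0x_j+\Gamma e_j$ and $f_j=e_j-C_0x_j$,
and $A_0$ is stable. For $x_0=0$ this gives $\|f\|\le c\|e\|$ with $c$ independent
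of $f$, and hence $T$ is strictly positive by \eqref{lq}. For arbitrary $x_0$,
minimize \eqref{lq} over $f$. The minimum of the left hand side is
$\ip{(Q-W^*T^{-1}W)x_0}{x_0}$. That of the right hand side is zero, attained at
$f_j=-C_0A_0^jx_0$. Thus $Q=W^*T^{-1}W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmpos}]
By the two lemmas, for either implication we may assume that (i) holds, that
$T=T_R$ is strictly positive and that $Q=W^*T^{-1}W$. Now
\begin{align*}
T^{-1/2}MT^{-1/2}&=I-T^{-1/2}WPW^*T^{-1/2},\\
Q^{1/2}(Q^{-1}-P)Q^{1/2}&=I-Q^{1/2}PQ^{1/2}.
\end{align*}
The two operators subtracted from $I$ are selfadjoint and of finite rank, and each
has the same nonzero eigenvalues as $PQ$. So $M$ is strictly positive if and only
if (ii) holds. In that case $MW_0=W(I-PQ)$ and $(I-PQ)\Omega=P$, whence
\[
M(T^{-1}+W_0\Omega W_0^*)=(I-WPW_0^*)+WPW_0^*=I .
\]
This is \eqref{Minv}.
\end{proof}

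\section{Proof of Theorem \ref{mainthm}}\label{secmain}

Let $M$ be strictly positive. We compute the functions of Proposition
\ref{propquot} in terms of the realization \eqref{real}.

\begin{proof}[\bf Proof of Theorem \ref{mainthm}]
\emph{Realizations of $U$ and $V$.}
From \eqref{cols} and \eqref{W0} we read off $g^*W_0=C_1$ and $k^*W_0=C_2$. Hence
\eqref{Minv}, followed by \eqref{solve} with $D=D_2$ and $B=B_2$, gives
\begin{equation}\label{Xi}
\Xi=T^{-1}k+W_0\Omega C_2^*=\col{D_0}{W_0B_0}.
\end{equation}
It follows that $g^*\Xi=D_U$, that $I_q+k^*\Xi=D_V$, and that
$S^{*j}\Xi=W_0A_0^{j-1}B_0$ for $j\ge1$. Since $A_0$ is stable, Proposition
\ref{propquot} applies. With $L(z)=(I-zA_0)^{-1}B_0$ we have
\[
U(z)=D_U+zC_1L(z),\qquad V(z)=D_V+zC_2L(z).
\]
So $D_V=V(0)$ is strictly positive, $X=UV^{-1}$ is the unique solution of maximal
entropy, $\sE(X)=-\ln\det D_V$ and $\|X\|_\infty<1$.

\smallskip\noindent\emph{Stability of $A^\times$.}
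For $|z|\le1$ we have $I-zA^\times=(I-zA_0)\big(I+zL(z)D_V^{-1}C_2\big)$, and so
\[
\det(I-zA^\times)=\det(I-zA_0)\det\big(I_q+zD_V^{-1}C_2L(z)\big)
=\det(I-zA_0)\,\frac{\det V(z)}{\det D_V}\ne0 .
\]
Hence $A^\times$ is stable.

\smallskip\noindent\emph{The realization of $X$.}
The formulas for $U$ and $V$ give
\begin{align*}
U(z)&=D_UD_V^{-1}V(z)+z\big(C_1-D_UD_V^{-1}C_2\big)L(z),\\
(I-zA^\times)L(z)&=B_0+zB_0D_V^{-1}C_2L(z)=B_0D_V^{-1}V(z).
\end{align*}
Solving the second identity for $L(z)$, substituting in the first and multiplying
on the right by $V(z)^{-1}$, we arrive at \eqref{realX}.

\smallskip\noindent\emph{The McMillan degree.}
The realization \eqref{realX} has the same order $n$ as \eqref{real}, while $X$,
being the unique maximizer, depends on $G$ and $K$ only. Taking \eqref{real} to be
minimal gives the bound on the degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKR}
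H. Bart, I. Gohberg, M.A. Kaashoek and A.C.M. Ran, \emph{Factorization of matrix
and operator functions: the state space method}, Oper. Theory Adv. Appl.
\textbf{178}, Birkh\"auser, Basel, 2008.

\bibitem{Dym}
H. Dym, A basic interpolation problem, in: \emph{Holomorphic spaces}, MSRI Publ.
\textbf{33}, Cambridge Univ. Press, 1998.

\bibitem{DG}
H. Dym and I. Gohberg, A maximum entropy principle for contractive interpolants,
\emph{J. Funct. Anal.} \textbf{65} (1986), 83--125.

\bibitem{FFGK}
C. Foias, A.E. Frazho, I. Gohberg and M.A. Kaashoek, \emph{Metric constrained
interpolation, commutant lifting and systems}, Oper. Theory Adv. Appl.
\textbf{100}, Birkh\"auser, Basel, 1998.

\bibitem{FtHK0}
A.E. Frazho, S. ter Horst and M.A. Kaashoek, State space formulas for stable
rational matrix solutions of a Leech problem, arXiv:1408.2143.

\bibitem{FtHK1}
A.E. Frazho, S. ter Horst and M.A. Kaashoek, State space formulas for a suboptimal
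rational Leech problem I: Maximum entropy solution, \emph{Integral Equations
Operator Theory} \textbf{79} (2014), 533--553; arXiv:1408.2144.

\bibitem{FtHK2}
A.E. Frazho, S. ter Horst and M.A. Kaashoek, State space formulas for a suboptimal
rational Leech problem II: Parametrization of all solutions, in: \emph{Recent
advances in inverse scattering, Schur analysis and stochastic processes},
Birkh\"auser/Springer, 2015; arXiv:1408.2145.

\bibitem{FtHK3}
A.E. Frazho, S. ter Horst and M.A. Kaashoek, All solutions to an operator
Nevanlinna-Pick interpolation problem, arXiv:1804.08498.

\bibitem{GKW}
I. Gohberg, M.A. Kaashoek and H.J. Woerdeman, The band method for positive and
contractive extension problems, \emph{J. Operator Theory} \textbf{22} (1989),
109--155.

\bibitem{tH}
S. ter Horst, Rational matrix solutions to the Leech equation: the Ball-Trent
approach revisited, \emph{J. Math. Anal. Appl.} \textbf{408} (2013), 335--344.

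\bibitem{Leech}
R.B. Leech, Factorization of analytic functions and operator inequalities,
\emph{Integral Equations Operator Theory} \textbf{78} (2014), 71--73.

\bibitem{Trent}
T.T. Trent, A constructive proof of the Leech theorem for rational matrix
functions, \emph{Integral Equations Operator Theory} \textbf{75} (2013), 39--48.

\bibitem{Willems}
J.C. Willems, Least squares stationary optimal control and the algebraic Riccati
equation, \emph{IEEE Trans. Automat. Control} \textbf{16} (1971), 621--634.

\end{thebibliography}

\end{document}
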